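\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\FA}{A_{\mathrm{id}}}
\newcommand{\lowint}{{\leq}\,\theta(\lambda)}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\vol}{Vol}

\title{An elementary proof of the Geometric Formula\\ for the size of Bruhat intervals}
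\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castillo, de la Fuente, Libedinsky and Plaza expressed the size of the lower Bruhat interval attached to a dominant coweight as a linear combination of volumes of faces of an orbit polytope. We give a short proof of their formula, for all root systems and all dominant coweights. It uses only basic facts about Weyl groups and Ehrhart's theorem.
\end{abstract}

\section{Introduction}

\subsection{Generalities}
Each dominant coweight $\lambda$ determines an element $\theta(\lambda)$ of the affine Weyl group and a polytope, the convex hull of the orbit of $\lambda$ under the finite Weyl group $W_f$. The Geometric Formula of Castillo, de la Fuente, Libedinsky and Plaza \cite{CFLP} computes the size of the Bruhat interval $\lowint:=[\mathrm{id},\theta(\lambda)]$ from the volumes of the faces of this polytope. Extensions to other intervals are studied in \cite{BOAT}.

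The proof in \cite{CFLP} rests on the local Euler--Maclaurin formula of Berline--Vergne \cite{BV} and Pommersheim--Thomas \cite{PT}. Applying it requires a description of the faces and their transverse cones, and gives the result for generic $\lambda$. The other coweights are reached through a quasi-polynomiality theorem of McMullen \cite{McM}. Uniqueness of the coefficients comes from a separate study of the volumes.

In this paper we obtain all of this from one recurrence, which says what happens to the lattice points of the polytope when a simple coroot is subtracted from $\lambda$. Generic and non-generic coweights are treated together, and no volume is ever computed.

\subsection{The \texorpdfstring{$\widetilde{A}_2$}{affine A2} case}
Let $\Phi$ be of type $A_2$, with roots of length $\sqrt2$, and let $\lambda=m_1\varpi_1^\vee+m_2\varpi_2^\vee$. The polytope is a hexagon, possibly degenerate, whose sides carry alternately $m_1+1$ and $m_2+1$ points of $\lambda+\bbZ\Phi^\vee$. Let $N(m_1,m_2)$ count all such points in the hexagon. If $m_1\geq2$, deleting the three sides of the second kind leaves the points of the hexagon of $\lambda-\alpha_1^\vee$. Thus
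\[
N(m_1,m_2)-N(m_1-2,m_2+1)=3(m_2+1).
\]
The right-hand side does not involve $m_1$. Once $N$ is known to be a polynomial, this observation and its mirror image give
\[
\partial_1(2\partial_1-\partial_2)N=\partial_2(2\partial_2-\partial_1)N=0,\qquad\text{where }\partial_i=\partial/\partial m_i.
\]
The polynomial solutions of these equations are spanned by $1$, $m_1$, $m_2$ and $m_1^2+4m_1m_2+m_2^2$. Up to scalars, these are the volumes of the vertex $\lambda$, of the two edges $F_1,F_2$ through it, and of the hexagon $F_{1,2}$. Explicitly,
\[
|\lowint|=6N=2\sqrt3\,\mathrm{Area}(F_{1,2})+\tfrac{9}{\sqrt2}\bigl(\mathrm{Length}(F_1)+\mathrm{Length}(F_2)\bigr)+6.
\]

\subsection{Results}
Let $\Phi$ be a root system of rank $n$. For $J\subseteq I_n:=\{1,\ldots,n\}$, let $W_J\subseteq W_f$ be the corresponding parabolic subgroup, and let $V_J(\lambda)$ be the $|J|$-dimensional Euclidean volume of $\conv(W_J\cdot\lambda)$. We prove the two theorems of \cite{CFLP} stated below. The second is the main one.

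\begin{lettertheorem}[Lattice Formula]\label{thm:A}
If $\lambda$ is a dominant coweight, then
\[
|\lowint|=|W_f|\;|\conv(W_f\cdot\lambda)\cap(\lambda+\bbZ\Phi^\vee)|.
\]
\end{lettertheorem}

\begin{lettertheorem}[Geometric Formula]\label{thm:B}
There is exactly one family of real numbers $(\mu_J^\Phi)_{J\subseteq I_n}$ such that all dominant coweights $\lambda$ satisfy
\[
|\lowint|=\sum_{J\subseteq I_n}\mu_J^\Phi\,V_J(\lambda).
\]
\end{lettertheorem}

The closest earlier work on our route to Theorem \ref{thm:B} is that of Bogart, Castillo, de la Fuente and Plaza \cite{BCFP}. They show that the $V_J$ form a basis of the polynomial solutions of the system \eqref{eq:pde} below, and they propose this as a tool for proving formulas of this kind. Their proof finds the dimension of the solution space using the Nullstellensatz, regular sequences and Hilbert series, and then shows that the volumes are solutions. The operators in \eqref{eq:pde} correspond to Klyachko's quadratic relations in the invariant cohomology of the permutohedral variety \cite{Kly,NT}.

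We assume none of these results. We work with the number of lattice points of each face, for which Lemma \ref{lem:rec} is the discrete counterpart of the shell picture in \cite{BCFP}. That lemma shows both that these numbers are polynomials and that they solve the system. The volumes are their leading parts, so they inherit both properties. The dimension count is replaced by Lemma \ref{lem:squarefree}, a dual form of the remark in \cite{BCFP} that squarefree monomials span the associated quotient ring.

In \cite{CFLP}, Theorem \ref{thm:A} is derived from the classical comparison of the dominance order with the Bruhat order on double cosets (see \cite{Lus}). We prove it directly. The convexity argument in the first half of that proof is familiar from the theory of admissible and permissible alcoves \cite{KR}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and states the standard facts that we use. Section \ref{sec:lattice} proves Theorem \ref{thm:A}. Section \ref{sec:counts} contains the recurrence and its consequences, and Section \ref{sec:geometric} proves Theorem \ref{thm:B}.

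\section{Preliminaries}\label{sec:prelim}

The facts on Weyl groups recalled here can be found in \cite[Chapters 1, 4 and 5]{Hum90} and \cite[\S13]{Hum72}.

\subsection{Affine Weyl groups}
Let $\Phi$ be a reduced crystallographic root system, not necessarily irreducible, spanning a Euclidean space $E$. Let $\Phi^+$ be a set of positive roots, with simple roots $\alpha_i$ and simple reflections $s_i$ for $i\in I_n$. Put $\alpha^\vee=2\alpha/(\alpha,\alpha)$. We use the coordinates $m_i(y)=(y,\alpha_i)$ on $E$, so that $y=\sum_i m_i(y)\varpi_i^\vee$, where the $\varpi_i^\vee$ are the fundamental coweights. A \emph{coweight} is a point with integer coordinates. It is \emph{dominant} if they are non-negative. Recall that $m_j(\alpha_j^\vee)=2$ and $m_i(\alpha_j^\vee)\leq0$ for $i\neq j$.

For $\alpha\in\Phi^+$ and $k\in\bbZ$, the reflection in the hyperplane $H_{\alpha,k}=\{y\mid(y,\alpha)=k\}$ is
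\[
s_{\alpha,k}(y)=y-\bigl((y,\alpha)-k\bigr)\alpha^\vee.
\]
These reflections generate the affine Weyl group $W_a=\bbZ\Phi^\vee\rtimes W_f$. It preserves the coset $\lambda+\bbZ\Phi^\vee$ of every coweight $\lambda$. It acts simply transitively on the \emph{alcoves}, the components of the complement of the hyperplanes. As in \cite{CFLP}, we put
\[
\FA=\{y\mid -1<(y,\alpha)<0\text{ for all }\alpha\in\Phi^+\},\qquad A_x=x\FA\quad(x\in W_a).
\]
The reflections in the walls of $\FA$ make $W_a$ a Coxeter group. Its Bruhat order is generated by the relations
\begin{equation}\label{eq:bruhat}
s_{\alpha,k}\,x<x\ \text{ if $H_{\alpha,k}$ separates $A_x$ from $\FA$},\qquad s_{\alpha,k}\,x>x\ \text{ otherwise}.
\end{equation}

\begin{definition}
For a dominant coweight $\lambda$, let $\theta(\lambda)\in W_a$ be the element whose alcove is
\[
A_{w_0}+\lambda=\{y\mid(\lambda,\alpha)<(y,\alpha)<(\lambda,\alpha)+1\text{ for all }\alpha\in\Phi^+\},
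\]
where $w_0$ is the longest element of $W_f$.
\end{definition}

\subsection{Orbit polytopes}
For $J\subseteq I_n$, let $W_J=\langle s_j\mid j\in J\rangle$ and $Q_J=\sum_{j\in J}\bbZ\alpha_j^\vee$. Write $\gamma\leq_J\lambda$ if $\lambda-\gamma\in\sum_{j\in J}\bbZ_{\geq0}\alpha_j^\vee$. Call $\gamma$ \emph{$J$-dominant} if $m_j(\gamma)\geq0$ for all $j\in J$. Every $W_J$-orbit contains exactly one $J$-dominant point, and the stabilizer of that point in $W_J$ is generated by the $s_j$, $j\in J$, that fix it. If $\lambda$ is a dominant coweight, then $w\lambda\leq_J\lambda$ for all $w\in W_J$.

\begin{definition}
For a dominant coweight $\lambda$, put
\[
F_J(\lambda)=\conv(W_J\cdot\lambda),\qquad \Pi_J(\lambda)=F_J(\lambda)\cap(\lambda+Q_J),\qquad N_J(\lambda)=|\Pi_J(\lambda)|.
\]
Thus $V_J(\lambda)=\vol_{|J|}F_J(\lambda)$. This is $0$ if $\dim F_J(\lambda)<|J|$, and $V_\emptyset=1$.
\end{definition}

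The set $\Pi_J(\lambda)$ is $W_J$-stable. Adding to $\lambda$ a vector fixed by $W_J$ only translates it, so $N_J(\lambda)$ depends only on the $m_j(\lambda)$ with $j\in J$. The next lemma is the usual argument for saturated sets of weights \cite[\S13.4]{Hum72}.

\begin{lemma}\label{lem:descent}
Let $\lambda$ be a dominant coweight and let $\gamma$ be $J$-dominant.
\begin{enumerate}[(i)]
\item We have $\gamma\in\Pi_J(\lambda)$ if and only if $\gamma\leq_J\lambda$.
\item If $\gamma\in\Pi_J(\lambda)$ and $\gamma\neq\lambda$, then $\gamma+\alpha_j^\vee\in\Pi_J(\lambda)$ for some $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w\lambda\leq_J\lambda$ for all $w\in W_J$, convexity gives $\nu\leq_J\lambda$ for all $\nu\in\Pi_J(\lambda)$.

Conversely, let $\gamma\leq_J\lambda$. Suppose that $\nu\in\Pi_J(\lambda)$ satisfies $\gamma\leq_J\nu$ and $\nu\neq\gamma$, and write $\nu-\gamma=\sum_{j\in J}c_j\alpha_j^\vee$. As $0<(\nu-\gamma,\nu-\gamma)=\sum_jc_j(\nu-\gamma,\alpha_j^\vee)$, some $j\in J$ has $c_j\geq1$ and $m_j(\nu)>m_j(\gamma)\geq0$. Then $\nu-\alpha_j^\vee$ lies on the segment from $\nu$ to $s_j\nu$. Hence it belongs to $\Pi_J(\lambda)$, and $\gamma\leq_J\nu-\alpha_j^\vee$. Repeating this step, we descend from $\lambda$ to $\gamma$ inside $\Pi_J(\lambda)$. This proves (i), and the last step of the descent gives (ii).
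\end{proof}

\subsection{Lattice points and volumes}
We need one result on general polytopes.

\begin{theorem}[Ehrhart \cite{Ehr}; see {\cite[Chapter 3]{BR}}]\label{thm:ehrhart}
Let $\Gamma$ be a lattice of full rank in a Euclidean space of dimension $d$, with covolume $\det\Gamma$. Let $P$ be a nonempty polytope with vertices in $\Gamma$. Then $k\mapsto|kP\cap\Gamma|$ is a polynomial function on $\bbZ_{\geq0}$, and its coefficient of $k^d$ is $\vol_d(P)/\det\Gamma$.
\end{theorem}

For a dominant coweight $\lambda$, the polytope $P=F_J(\lambda)-\lambda$ has its vertices in $Q_J$, and $|kP\cap Q_J|=N_J(k\lambda)$. Therefore
\begin{equation}\label{eq:ray}
k\mapsto N_J(k\lambda)\text{ is a polynomial on }\bbZ_{\geq0},\text{ whose coefficient of }k^{|J|}\text{ is }\frac{V_J(\lambda)}{\det Q_J}.
\end{equation}

\section{Lattice Formula}\label{sec:lattice}

\begin{proof}[Proof of Theorem \ref{thm:A}]
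Write $\theta=\theta(\lambda)$ and $\Pi=\Pi_{I_n}(\lambda)$. Define
\[
\pi:W_a\to\lambda+\bbZ\Phi^\vee,\qquad\pi(x)=x\theta^{-1}(\lambda).
\]
Since $\lambda\in\overline{A_\theta}$, we have $\pi(x)\in\overline{A_x}$. Each fiber of $\pi$ has $|W_f|$ elements, because the linear part of $x$ can be chosen freely and $\pi(x)$ then determines the translation part. So it suffices to show that the finite set $X=\pi^{-1}(\Pi)$ equals $\lowint$. Clearly $\theta\in X$. We show that $X$ is a lower set and that its only maximal element is $\theta$.

Let $x\in X$ and $\gamma=\pi(x)$. If $H_{\alpha,k}$ separates $A_x$ from $\FA$, then $k$ lies weakly between $0$ and $(\gamma,\alpha)$, since $0\in\overline{\FA}$ and $\gamma\in\overline{A_x}$. Hence $\pi(s_{\alpha,k}x)=s_{\alpha,k}\gamma$ lies on the segment from $\gamma$ to $s_{\alpha,0}\gamma$, and so it belongs to $\Pi$. By \eqref{eq:bruhat}, $X$ is a lower set.

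Now let $x$ be maximal in $X$. By \eqref{eq:bruhat}, if $s_{\alpha,k}\gamma\in\Pi$ then $H_{\alpha,k}$ separates $A_x$ from $\FA$. For $k\geq0$ this reads
\begin{equation}\label{eq:max}
s_{\alpha,k}\gamma\in\Pi\quad\Longrightarrow\quad(y,\alpha)>k\text{ for all }y\in A_x.
\end{equation}
We apply \eqref{eq:max} three times, for every $\alpha\in\Phi^+$.
\begin{itemize}
\item Take $k=0$. Since $\Pi$ is $W_f$-stable and $\gamma\in\overline{A_x}$, we find that $\gamma$ is dominant.
\item Take $k=(\gamma,\alpha)$, so that $s_{\alpha,k}\gamma=\gamma$. Since $\gamma\in\overline{A_x}$, we find that $A_x=A_{w_0}+\gamma$.
\item Take $k=(\gamma,\alpha)+1$. Now the conclusion of \eqref{eq:max} is false, so $s_{\alpha,k}\gamma=\gamma+\alpha^\vee\notin\Pi$.
\end{itemize}
Lemma \ref{lem:descent}(ii) forces $\gamma=\lambda$, and thus $x=\theta$.
\end{proof}

\section{On the functions \texorpdfstring{$N_J$ and $V_J$}{N and V}}\label{sec:counts}

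For a function $f$, put $\nabla_jf(\lambda)=f(\lambda)-f(\lambda-\alpha_j^\vee)$. Note that if $\lambda$ is a dominant coweight with $m_j(\lambda)\geq2$, then $\lambda-\alpha_j^\vee$ is dominant too.

\begin{lemma}\label{lem:rec}
Let $j\in J$ and let $\lambda$ be a dominant coweight with $m_j(\lambda)\geq2$. Then
\begin{equation}\label{eq:rec}
\nabla_jN_J(\lambda)=[W_J:W_{J\setminus\{j\}}]\,N_{J\setminus\{j\}}(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Put $K=J\setminus\{j\}$. By Lemma \ref{lem:descent}(i), $N_J(\lambda)$ is the sum of the orbit sizes $|W_J\cdot\gamma|$ over the $J$-dominant $\gamma\leq_J\lambda$. The terms in which $\lambda-\gamma$ involves $\alpha_j^\vee$ add up to $N_J(\lambda-\alpha_j^\vee)$. The remaining terms are those with $\gamma\leq_K\lambda$.

Any $\gamma\leq_K\lambda$ has $m_j(\gamma)\geq m_j(\lambda)>0$. So it is $J$-dominant exactly when it is $K$-dominant, and in that case its stabilizer in $W_J$ lies in $W_K$. This gives $|W_J\cdot\gamma|=[W_J:W_K]\,|W_K\cdot\gamma|$, so the remaining terms add up to $[W_J:W_K]\,N_K(\lambda)$.
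\end{proof}

Let $R_J=\bbR[m_j\mid j\in J]$, viewed as a ring of functions on $E$. A polynomial is determined by its values at the coweights with all $m_i\geq2$, and we use this without further mention.

\begin{prop}\label{prop:poly}
The function $N_J$ agrees on all dominant coweights with an element of $R_J$.
\end{prop}

\begin{proof}
We use induction on $|J|$, starting from $N_\emptyset=1$. By induction, the right-hand side of \eqref{eq:rec} is a polynomial $g_j\in R_J$. We have $\nabla_ig_j=\nabla_jg_i$ for distinct $i,j\in J$, because both sides equal $\nabla_i\nabla_jN_J$ at dominant coweights with $m_i,m_j\geq2$.

It follows that some $p\in R_J$ satisfies $\nabla_jp=g_j$ for all $j\in J$. Indeed, the Cartan matrix of $J$ is invertible, so $R_J=\bbR[t_j\mid j\in J]$ for linear forms with $t_i(\alpha_j^\vee)=\delta_{ij}$, and $\nabla_j$ is the ordinary difference operator in $t_j$. Solve the equations one at a time. If $p$ solves those with $i<j$, then $g_j-\nabla_jp$ is killed by these $\nabla_i$, so it does not involve these $t_i$. It therefore equals $\nabla_jq$ for a polynomial $q$ not involving them, and we replace $p$ by $p+q$.

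Consider $f=N_J-p$. By \eqref{eq:rec}, $f(\lambda)=f(\lambda-\alpha_j^\vee)$ whenever $j\in J$ and $m_j(\lambda)\geq2$. Starting from any dominant $\lambda$, make such subtractions for as long as possible. The process stops, since it visits distinct points of the finite set $\Pi_J(\lambda)$, and it stops at a point with $m_j\in\{0,1\}$ for all $j\in J$. As $f$ depends only on these coordinates, it takes finitely many values.

By \eqref{eq:ray}, $k\mapsto f(k\lambda)$ is a polynomial on $\bbZ_{\geq0}$. Being bounded, it is constant, so $f(\lambda)=f(0)$. Hence $N_J=p+f(0)$.
\end{proof}

From now on $N_J$ denotes this polynomial, and \eqref{eq:rec} is an identity of polynomials.

\begin{cor}\label{cor:vol}
On dominant coweights, $V_J/\det Q_J$ agrees with the homogeneous component of degree $|J|$ of $N_J$. Thus $V_J$ is given by a nonzero homogeneous element of $R_J$ of degree $|J|$.
\end{cor}

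\begin{proof}
The value of that component at $\lambda$ is the coefficient of $k^{|J|}$ in $N_J(k\lambda)$, which is given by \eqref{eq:ray}. If all $m_i(\lambda)>0$, then $V_J(\lambda)>0$, because $F_J(\lambda)$ contains the affinely independent points $\lambda$ and $\lambda-m_j(\lambda)\alpha_j^\vee$, $j\in J$.
\end{proof}

\section{Geometric Formula}\label{sec:geometric}

Let $\partial_i=\partial/\partial m_i$ be the derivative in the direction $\varpi_i^\vee$, and let $D_i$ be the derivative in the direction $\alpha_i^\vee$. By a \emph{solution} we mean a polynomial $f$ on $E$ such that
\begin{equation}\label{eq:pde}
D_i\partial_if=0\qquad\text{for all }i\in I_n.
\end{equation}

\begin{lemma}\label{lem:solutions}
For every $J\subseteq I_n$, the polynomials $N_J$ and $V_J$ are solutions.
\end{lemma}

\begin{proof}
If $i\notin J$, then $\partial_iN_J=0$. If $i\in J$, then $\nabla_iN_J$ does not involve $m_i$, by \eqref{eq:rec}, so $\nabla_i\partial_iN_J=0$. Thus the polynomial $\partial_iN_J$ is periodic, hence constant, along each line parallel to $\alpha_i^\vee$. This says that $D_i\partial_iN_J=0$.

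The operators $D_i\partial_i$ are homogeneous, so the homogeneous components of a solution are solutions. By Corollary \ref{cor:vol}, $V_J$ is a solution.
\end{proof}

Write $m_J=\prod_{j\in J}m_j$ for the squarefree monomials, including $m_\emptyset=1$. Let $[m_J]f$ be the coefficient of $m_J$ in $f$.

\begin{lemma}\label{lem:squarefree}
If $f$ is a nonzero solution, then $[m_J]f\neq0$ for some $J\subseteq I_n$.
\end{lemma}

\begin{proof}
Choose $J$ maximal such that $g=\bigl(\prod_{j\in J}\partial_j\bigr)f$ is nonzero. Then $\partial_ig=0$ for $i\notin J$ by maximality, and $D_jg=0$ for $j\in J$ by \eqref{eq:pde}. The vectors $\varpi_i^\vee$ with $i\notin J$ span the orthogonal complement of the vectors $\alpha_j^\vee$ with $j\in J$, so together they span $E$. Hence $g$ is a nonzero constant, and $[m_J]f=g(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A} and Proposition \ref{prop:poly}, the formula holds for all dominant coweights if and only if the polynomial
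\[
f=|W_f|\,N_{I_n}-\sum_{J\subseteq I_n}\mu_J^\Phi\,V_J
\]
is zero. For any choice of the $\mu_J^\Phi$, this polynomial is a solution by Lemma \ref{lem:solutions}. So by Lemma \ref{lem:squarefree} it is zero if and only if $[m_J]f=0$ for all $J$.

Since $V_J\in R_J$ is homogeneous of degree $|J|$, the only squarefree monomial that can occur in it is $m_J$. Since $V_J$ is a nonzero solution, $m_J$ does occur, again by Lemma \ref{lem:squarefree}. Therefore the conditions $[m_J]f=0$ hold for exactly one choice of coefficients, namely
\[
\mu_J^\Phi=|W_f|\,\frac{[m_J]N_{I_n}}{[m_J]V_J}.\qedhere
\]
\end{proof}

\begin{remark}
The last proof works with any solution in place of $|W_f|N_{I_n}$. It therefore also recovers the theorem of \cite{BCFP} that the $V_J$ form a basis of the space of solutions.
\end{remark}

\end{document}
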